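\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Lt}{\mathbb{L}^2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}{\textsc{h}}
\DeclareMathOperator{\tr}{tr}

\title{A Critical Value Formula for the Nonlinear Master Equation\\
of Control with Delayed Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
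\maketitle

\begin{abstract}
Saporito and Zhang showed that stochastic control with delayed information leads to a
nonlinear master equation, and constructed classical solutions when the nonlinearity
acts on the mean of the measure derivative. We give a short proof of their existence
theorem. The solution is the critical value of an explicit function of $2d$ real
variables, and the equation follows from the envelope theorem. No auxiliary master
equation, forward-backward SDE or It\^o formula on the space of measures is used. One
argument covers both short and arbitrary horizons, and it removes the restriction to
dimension one in the latter case. We also shorten the proof of the accompanying
verification theorems, avoiding the dynamic programming principle and time
discretization.
\end{abstract}

\textbf{AMS:} 60H30, 93E20.

\section{Introduction}

We are concerned with the problem
\begin{equation}\label{control}
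\sup_\alpha \E\Big[g(X_T)+\int_0^T f(t,X_t,\alpha_t)\,dt\Big],\qquad
dX_t=b(t,X_t,\alpha_t)\,dt+\sigma(t,X_t,\alpha_t)\,dW_t,
\end{equation}
for a controller whose observations arrive with a lag $\ch>0$. If $T\le\ch$, nothing is
learned before the horizon and the control is deterministic. Saporito and Zhang
\cite{SZ} took the law $\mu$ of the state as the dynamic variable, and characterized a
smooth value function $V(t,\mu)$ by a master equation. When $\sigma=I_d$ and $b,f$ are
free of the state, the equation has the form
\begin{equation}\label{main}
\begin{gathered}
\pa_tV(t,\mu)+\tfrac12\E\big[\tr\pa_x\pa_\mu V(t,\mu,\xi)\big]
+F\big(t,\E[\pa_\mu V(t,\mu,\xi)]\big)=0,\\
V(T,\mu)=\E[g(\xi)],
\end{gathered}
\end{equation}
where $\xi$ has law $\mu$. Their existence theorem \cite[Theorem 3.1]{SZ} gives a
classical solution of \eqref{main} for smooth $F$ and $g$ in two cases: $T$ is small,
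or $d=1$ and $\pa_{xx}g$, $\pa_{yy}F$ have strictly opposite signs. The main purpose of
this paper is to give a simpler proof of that theorem.

A deterministic drift can only translate the law of the state, and translations commute
with the heat flow. One may therefore solve the heat equation first and choose the
translation $z$ afterwards. This suggests the formula
\begin{equation}\label{formula-intro}
V(t,\mu)=\text{the critical value of }\
(y,z)\mapsto\E\big[g(\xi+z+W_T-W_t)\big]-y\cdot z+\int_t^TF(s,y)\,ds .
\end{equation}
We show that the critical point is unique and depends on $(t,\mu)$ in a Lipschitz way.
It can then be held fixed when $V$ is differentiated, and \eqref{main} is read off in
one line.

Section \ref{sec2} sets up the deterministic control problem and proves the
verification theorem \cite[Theorem 2.8]{SZ}. Section \ref{sec3} proves the existence
theorem, taking from Section \ref{sec2} only the definition of a classical solution, and
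then solves the example of \cite[Theorem 3.2]{SZ}. Section \ref{sec4} carries the
verification argument over to $T>\ch$, which is \cite[Theorem 4.7]{SZ}. The regularity
conventions under which we read the two verification theorems are stated after
Definitions \ref{C12} and \ref{C12path}. We do not revisit the general results of
\cite{SZ} on optimal feedbacks, or its path-dependent linear-quadratic example.
Theorem numbers for \cite{SZ} refer to the arXiv version.

\subsection{Comparison to Earlier Results and Methods}

The existence proof in \cite{SZ} passes through three auxiliary master equations. The
first is a quasilinear equation for the prospective value of $\E[\pa_\mu V]$. It is
solved by appeal to the methods of \cite{CCD} when $T$ is small, and by a scalar fixed
point when $d=1$. The second is a linear equation which defines $V$. The third is
obtained by differentiating $V$, and uniqueness for it shows that the first two are
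consistent. I know of no later proof. Formula \eqref{formula-intro} makes all three
equations unnecessary.

The ingredients of our proof are classical. Formula \eqref{formula-intro} is the
analogue for \eqref{main} of Hopf's envelope formulas for $u_t+H(Du)=0$, see
\cite{Hopf,BE}. The equation for its critical point is, in dimension one, the fixed
point equation in Step 2 of the proof in \cite{SZ}. Graber and M\'esz\'aros \cite{GM}
use a related finite-dimensional fixed point for deterministic mean field games. What
is added here is that this fixed point is the critical point of a function whose
critical value is $V$ itself.

For the verification theorem, the use of It\^o's formula along a flow of laws is
standard, see \cite{SZ,PW} and, for noisy observations, \cite{BCFP}. The
path-dependent calculus is developed in \cite{WZ}. In place of the time discretization
of \cite{SZ} we use a maximal continuation argument, borrowed from the construction of
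approximate solutions in viability theory, see e.g.\ \cite{CNV}.

\section{The Deterministic Control Problem}\label{sec2}

Let $W$ be a $d$-dimensional Brownian motion on a filtered probability space with
$\cF_0$ atomless. We write $\cL_\xi$ for the law of $\xi$ and $\|\xi\|_2$ for its
$\Lt$ norm. The space $\cP_2(\R^d)$ of laws with finite second moment carries the
Wasserstein distance $\cW_2$, and $\Theta:=[0,T]\times\cP_2(\R^d)$. Given $\mu$, the
letter $\xi$ denotes an element of $\Lt:=\Lt(\cF_0;\R^d)$ with law $\mu$.

\subsection{The control problem}

Let $A$ be a nonempty measurable subset of a Euclidean space, and $\cA_t$ the set of
Borel maps $[t,T]\to A$.

\begin{assumption}\label{A1}
The coefficients are measurable, and $b,\sigma,f$ are bounded at $x=0$. Uniformly in
the other variables, $b$ and $\sigma$ are Lipschitz in $x$ and uniformly continuous in
$t$, and $f$ is uniformly continuous in $(t,x)$. The function $g$ is uniformly
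continuous.
\end{assumption}

For $(t,\mu)\in\Theta$ and $\alpha\in\cA_t$, let $X^\alpha$ solve the SDE in
\eqref{control} on $[t,T]$ with $X^\alpha_t=\xi$. Set $\mu^\alpha_s:=\cL_{X^\alpha_s}$
and
\[
J(t,\mu,\alpha):=\E\Big[g(X^\alpha_T)+\int_t^Tf(s,X^\alpha_s,\alpha_s)\,ds\Big].
\]
By uniqueness in law for the SDE, these do not depend on the choice of $\xi$, and
restarting from $(s,\mu^\alpha_s)$ with the same control reproduces the same laws. The
\emph{value function} is $\sup_{\alpha\in\cA_t}J(t,\mu,\alpha)$.

\subsection{The master equation}

The derivative $\pa_\mu V$ is that of Lions: the Fr\'echet derivative of
$\xi\mapsto V(t,\cL_\xi)$ on $\Lt$ is $\pa_\mu V(t,\cL_\xi,\xi)$. Applying $\pa_\mu$ to
the components of $\pa_\mu V(t,\cdot,x)$ gives $\pa^2_\mu V(t,\mu,x,x')$.

\begin{definition}\label{C12}
A function $V:\Theta\to\R$ belongs to $C^{1,2}(\Theta)$ if

(a) $V(\cdot,\mu)\in C^1([0,T])$ for each $\mu$, and for each $t$ the derivatives
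$\pa_\mu V$, $\pa_x\pa_\mu V$, $\pa_\mu^2V$ exist and are bounded and Lipschitz in their
remaining variables;

(b) $\pa_tV$, $\pa_\mu V$, $\pa_x\pa_\mu V$ are jointly continuous, and the bounds on
the last two are uniform in $t$.
\end{definition}

Part (a) is \cite[Definition 2.6]{SZ}. Part (b) spells out the joint regularity which
is used without being listed in the proof of \cite[Theorem 2.8]{SZ}. Including it only
strengthens the existence theorem of Section \ref{sec3}.

In this section we use the following It\^o formula, see
\cite[Theorem 5.99 and Proposition 5.102]{CD} and also \cite{BLPR,CCD}. If
$V\in C^{1,2}(\Theta)$ and $dX_s=b_s\,ds+\sigma_s\,dW_s$ on $[t,T]$, where $X_t$ is
square integrable, $b,\sigma$ are progressively measurable and
$\E\int_t^T(|b_s|^2+|\sigma_s|^4)\,ds<\infty$, then
\begin{equation}\label{Ito}
V(T,\cL_{X_T})-V(t,\cL_{X_t})=\int_t^T\Big(\pa_tV+
\E\big[b_s\cdot\pa_\mu V+\tfrac12\sigma_s\sigma_s^\top:\pa_x\pa_\mu V\big]\Big)ds,
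\end{equation}
with the derivatives evaluated at $(s,\cL_{X_s},X_s)$. The exponent $4$ may be replaced
by $2$: apply \eqref{Ito} with $\sigma\mathbf 1_{\{|\sigma|\le n\}}$ and pass to the
limit by (b) and dominated convergence. Define
\[
h(t,\mu,p,q,a):=\E\Big[b(t,\xi,a)\cdot p(t,\mu,\xi)
+\tfrac12\sigma\sigma^\top(t,\xi,a):q(t,\mu,\xi)+f(t,\xi,a)\Big].
\]

\begin{theorem}\label{verification}
Under Assumption \ref{A1}, a function $V\in C^{1,2}(\Theta)$ is the value function if
and only if
\begin{equation}\label{master}
\pa_tV(t,\mu)+\sup_{a\in A}h(t,\mu,\pa_\mu V,\pa_x\pa_\mu V,a)=0\quad(t<T),
\qquad V(T,\mu)=\E[g(\xi)].
\end{equation}
In particular, \eqref{master} has at most one solution in $C^{1,2}(\Theta)$.
\end{theorem}

\begin{proof}
Both statements contain the terminal condition, so assume it. Put
\[
R(t,\mu,a):=\pa_tV(t,\mu)+h(t,\mu,\pa_\mu V,\pa_x\pa_\mu V,a),\qquad
r(t,\mu):=\sup_{a\in A}R(t,\mu,a).
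\]
By \eqref{Ito},
\begin{equation}\label{gap}
J(t,\mu,\alpha)-V(t,\mu)=\int_t^TR(s,\mu^\alpha_s,\alpha_s)\,ds .
\end{equation}
Moreover, for fixed $(t,\mu)$,
\begin{equation}\label{cont}
R(s,\mu^\alpha_s,a)\to R(t,\mu,a)\quad\text{as }s\downarrow t,
\text{ uniformly in }\alpha\text{ and }a.
\end{equation}
Indeed, along any $s_n\downarrow t$, $\alpha^n$, $a_n$, the variables
$\xi_n:=X^{\alpha^n}_{s_n}$ tend to $\xi$ in mean square. Hence the terms $\pa_tV$
converge, and the difference of the two integrands in $h$ tends to $0$ in probability.
This difference is bounded by the uniformly integrable $C(1+|\xi|^2+|\xi_n|^2)$.

\emph{Step 1. If $r=0$, then $V$ is the value function.} By \eqref{gap}, $J\le V$. Fix
$(t,\mu)$ and $\eps>0$. Consider the controls $\alpha$ defined on an interval
$[t,\tau)$, $t\le\tau\le T$, along which $R(s,\mu^\alpha_s,\alpha_s)\ge-\eps$, and order
them by extension. The union of a chain is the union of countably many of its members,
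so it is again such a control. By Zorn's lemma there is a maximal one. If its endpoint
$\tau$ were less than $T$, we could choose $a$ with $R(\tau,\mu^\alpha_\tau,a)>-\eps$
and, by \eqref{cont}, extend it by the constant $a$ for a short time. So $\tau=T$, and
\eqref{gap} gives $J(t,\mu,\alpha)\ge V(t,\mu)-\eps T$.

\emph{Step 2. If $V$ is the value function, then $r\le0$.} Now the integral in
\eqref{gap} has supremum $0$ from every starting point. Use a constant $a$ on
$[t,t+\delta)$ and an arbitrary control afterwards. The whole integral is at most $0$,
and its part over $[t+\delta,T]$ has supremum $0$. Thus
$\int_t^{t+\delta}R(s,\mu^a_s,a)\,ds\le0$, and \eqref{cont} gives $R(t,\mu,a)\le0$.

\emph{Step 3. If $V$ is the value function, then $r\ge0$.} Since $R\le0$ by Step 2,
\eqref{cont} gives
\[
0=\sup_\alpha\int_t^TR(s,\mu^\alpha_s,\alpha_s)\,ds
\le\sup_\alpha\int_t^{t+\delta}R(s,\mu^\alpha_s,\alpha_s)\,ds
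\le\delta\,r(t,\mu)+o(\delta).\qedhere
\]
\end{proof}

\section{Classical solution of the nonlinear master equation}\label{sec3}

We now solve \eqref{main}. The function $F=F(t,y)$ need not come from a control
problem. The symbols $\nabla$ and $D^k$ denote derivatives in the space variable, and
matrices carry the operator norm. Set
\[
\B:=\{y\in\R^d:|y|\le\sup|\nabla g|\},\qquad
\kappa_g:=\sup|D^2g|,\qquad \kappa_F:=\sup_{[0,T]\times\B}|D^2F|,
\]
\[
u(t,x):=\E[g(x+W_T-W_t)],\qquad K(t,y):=\int_t^TF(s,y)\,ds .
\]
The function in \eqref{formula-intro} is
\[
L(t,\xi,y,z):=\E[u(t,\xi+z)]-y\cdot z+K(t,y),
\]
and its critical points in $(y,z)$ are the solutions of
\begin{equation}\label{crit}
y=\E[\nabla u(t,\xi+z)],\qquad z=\nabla K(t,y).
\end{equation}

\begin{theorem}\label{existence}
Let $g\in C^3(\R^d)$ have bounded derivatives of orders $1$ to $3$, and let $F$,
$\nabla F$, $D^2F$, $D^3F$ be continuous on $[0,T]\times\R^d$. Suppose that

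(i) $T\kappa_F\kappa_g<1$; or

(ii) $g$ is concave and every $F(t,\cdot)$ is convex, or $g$ is convex and every
$F(t,\cdot)$ is concave.

\noindent Then \eqref{crit} has a unique solution $(y,z)=(y,z)(t,\mu)$ for each
$(t,\mu)\in\Theta$, and
\[
V(t,\mu):=L\big(t,\xi,y(t,\mu),z(t,\mu)\big)
\]
belongs to $C^{1,2}(\Theta)$ and solves \eqref{main}.
\end{theorem}

This contains \cite[Theorem 3.1]{SZ}. In (ii) the dimension is arbitrary and the
convexity need not be strict.

\begin{proof}
We have $\pa_tu+\frac12\Delta u=0$ and $D^ku(t,x)=\E[D^kg(x+W_T-W_t)]$ for $k\le3$. So
$\nabla u$ takes values in $\B$ and is Lipschitz in $(t,x)$, while $D^2u$ is bounded,
continuous, and Lipschitz in $x$. In particular $y\in\B$ in \eqref{crit}. On
$[0,T]\times\B$ the functions $\nabla K$ and $D^2K$ are Lipschitz.

\emph{Step 1. A matrix bound.} Consider the compact set of pairs of symmetric matrices
$(M,N)$ with $|M|\le T\kappa_F$ and $|N|\le\kappa_g$ which, in case (ii), are also
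semidefinite of opposite signs. It contains every pair made of an average of
$D^2K(t,\cdot)$ over $\B$ and an average of $D^2u(t,\cdot)$. On this set $I-MN$ is
invertible. In case (i) this holds because $|MN|<1$. In case (ii), say with
$M\ge0\ge N$, the equation $v=MNv$ implies
\[
0\ge Nv\cdot v=Nv\cdot MNv\ge0,
\]
so $Nv=0$ and $v=0$. By compactness,
\begin{equation}\label{inverse}
|(I-MN)^{-1}|\le C .
\end{equation}

\emph{Step 2. The critical point.} The continuous map
$y\mapsto\E[\nabla u(t,\xi+\nabla K(t,y))]$ sends $\B$ into itself, so \eqref{crit} has
a solution by Brouwer's theorem. Let $(y,z)$ and $(y',z')$ be solutions for $(t,\xi)$
and $(t',\xi')$, and put $\delta:=|t'-t|+\|\xi'-\xi\|_2$. Subtracting the equations
gives
\[
y'-y=N(z'-z)+O(\delta),\qquad z'-z=M(y'-y)+O(\delta),
\]
with uniform constants, where $N$ is the average of $\E[D^2u(t,\xi+\cdot)]$ over the
segment $[z,z']$ and $M$ is the average of $D^2K(t,\cdot)$ over $[y,y']$. Hence
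$(I-MN)(z'-z)=O(\delta)$, and \eqref{inverse} yields
\begin{equation}\label{Lip}
|y'-y|+|z'-z|\le C\delta .
\end{equation}
So the solution is unique. It depends on $\xi$ only through $\mu$, because
\eqref{crit} does, and it is Lipschitz on $\Theta$.

\emph{Step 3. The equation.} The function $L$ is continuously Fr\'echet differentiable
on $[0,T]\times\Lt\times\R^{2d}$, with
\[
\pa_tL=-\tfrac12\E[\Delta u(t,\xi+z)]-F(t,y),\qquad D_\xi L=\nabla u(t,\xi+z).
\]
Expand $L$ to first order at $(t,\xi,y,z)$, where $(y,z)=(y,z)(t,\mu)$. The derivatives
in $y$ and $z$ vanish there, so by \eqref{Lip}
\[
V(t',\cL_{\xi'})-V(t,\mu)=\pa_tL\,(t'-t)+\E[D_\xi L\cdot(\xi'-\xi)]+o(\delta).
\]
Therefore
\begin{equation}\label{derivs}
\begin{gathered}
\pa_\mu V(t,\mu,x)=\nabla u(t,x+z),\qquad \pa_x\pa_\mu V(t,\mu,x)=D^2u(t,x+z),\\
\pa_tV(t,\mu)=-\tfrac12\E[\Delta u(t,\xi+z)]-F(t,y).
\end{gathered}
\end{equation}
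By \eqref{crit}, $y=\E[\pa_\mu V(t,\mu,\xi)]$, so the last identity is the equation in
\eqref{main}. At $t=T$ we have $K=0$ and $z=0$, whence $V(T,\mu)=\E[g(\xi)]$.

\emph{Step 4. Regularity.} Formulas \eqref{Lip} and \eqref{derivs} give all of
Definition \ref{C12} except the conditions on $\pa_\mu^2V$. For these, take $t'=t$ and
$\xi'=\xi+\eta$ in Step 2, and now let $M:=D^2K(t,y)$ and $N:=\E[D^2u(t,\xi+z)]$.
Taylor's formula and \eqref{Lip} give
\[
y'-y=N(z'-z)+\E[D^2u(t,\xi+z)\eta]+O(\|\eta\|_2^2),\qquad
z'-z=M(y'-y)+O(\|\eta\|_2^2).
\]
Thus $z'-z=(I-MN)^{-1}M\,\E[D^2u(t,\xi+z)\eta]+O(\|\eta\|_2^2)$, and the chain rule in
\eqref{derivs} yields
\[
\pa^2_\mu V(t,\mu,x,x')=D^2u(t,x+z)\,(I-MN)^{-1}M\,D^2u(t,x'+z).
\]
By \eqref{inverse} and \eqref{Lip}, each factor is bounded and Lipschitz in
$(\mu,x,x')$, and so is the product.
\end{proof}

\begin{remark}
If $g$ is concave and $F$ is convex, the critical point is a saddle point of $L$. Then
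$V=\max_z\inf_yL=\min_y\sup_zL$. These are the counterparts of the two formulas of
Hopf \cite{Hopf,BE}.
\end{remark}

\subsection{An example}

Take $d=1$, $A=[-k,k]$, $b=a$, $\sigma=1$ and $f=-a^2/2$. Then \eqref{master} is
\eqref{main} with $F(y)=\max_{|a|\le k}(ay-a^2/2)$. For $|y|\le k$ this equals $y^2/2$,
and the maximizer is $a=y$. The next result contains \cite[Theorem 3.2]{SZ}, and shows
in addition that a constant control is optimal.

\begin{theorem}
Let $g$ be as smooth as in Theorem \ref{existence}, with $|g'|\le C_0<k$. Suppose that
$T\kappa_g<1$ or that $g$ is concave. Then \eqref{master} has a unique solution
$V\in C^{1,2}(\Theta)$, and $I(t,\mu):=\E[\pa_\mu V(t,\mu,\xi)]$ satisfies $|I|\le C_0$.
For fixed $(t,\mu)$ and $y:=I(t,\mu)$, the process $X^*_s:=\xi+(s-t)y+W_s-W_t$ solves
the McKean-Vlasov SDE
\[
dX^*_s=I(s,\cL_{X^*_s})\,ds+dW_s,\qquad X^*_t=\xi,
\]
and $\alpha^*_s:=I(s,\cL_{X^*_s})=y$ is an optimal control.
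\end{theorem}

\begin{proof}
Apply Theorem \ref{existence} to the nonlinearity $y^2/2$. Since $I(t,\mu)=y(t,\mu)$
lies in $\B\subset[-C_0,C_0]$, the resulting $V$ also solves \eqref{master}. By Theorem
\ref{verification} it is the only solution, and it is the value function. Here
$z=(T-t)y$, so for $s\in[t,T]$
\[
\E\big[\nabla u(s,X^*_s+(T-s)y)\big]=\E[g'(X^*_T)]=\E[\nabla u(t,\xi+z)]=y .
\]
Uniqueness in \eqref{crit} gives $I(s,\cL_{X^*_s})=y$. Finally,
$J(t,\mu,\alpha^*)=\E[u(t,\xi+z)]-(T-t)y^2/2=V(t,\mu)$.
\end{proof}

\section{The General Case}\label{sec4}

We now allow $T>\ch$, and write $\bar t:=(t-\ch)^+$.

\subsection{The control problem in weak formulation}

Let $X$ be the canonical process on $\Omega:=C([0,T];\R^d)$, with its natural
filtration $(\cF_t)$, and let $\|\cdot\|$ be the uniform norm. Put
$\Theta_T:=[0,T]\times\cP_2(\Omega)$. A function of $(t,\mu,\omega)$ is \emph{adapted}
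if it depends only on $t$, the restriction of $\mu$ to $\cF_t$, and
$\omega_{\cdot\wedge t}$. The coefficients may now depend on the path.

\begin{assumption}\label{A2}
The functions $b,\sigma,f$ are adapted and continuous in $a$, and Assumption \ref{A1}
holds with $\omega\in\Omega$ in place of $x$.
\end{assumption}

Let $\cA^{\ch}_t$ consist of the progressively measurable $A$-valued processes on
$[t,T]$ for which $\alpha_s$ is $\cF_{\bar s}$-measurable. Let $\Pb^{t,\mu,\alpha}$ be
the law which agrees with $\mu$ on $\cF_t$ and under which
\[
dX_s=b(s,X,\alpha_s)\,ds+\sigma(s,X,\alpha_s)\,dW_s,\qquad s\in[t,T].
\]
This SDE is well posed: on each successive interval of length $\ch$, the control is a
function of the path already constructed. The value function is the supremum over
$\cA^\ch_t$ of
\[
J(t,\mu,\alpha):=\E^{\Pb^{t,\mu,\alpha}}\Big[g(X)+\int_t^Tf(s,X,\alpha_s)\,ds\Big].
\]

\begin{definition}\label{C12path}
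A function $V$ belongs to $C^{1,2}(\Theta_T)$ if $V$, $\pa_tV$, $\pa_\mu V$,
$\pa_\omega\pa_\mu V$ are adapted and uniformly continuous, and
\begin{equation}\label{FIto}
dV(s,\Pb)=\pa_tV(s,\Pb)\,ds+\E^{\Pb}\Big[\pa_\mu V(s,\Pb,X)\cdot dX_s
+\tfrac12\pa_\omega\pa_\mu V(s,\Pb,X):d\langle X\rangle_s\Big]
\end{equation}
for semimartingale laws $\Pb$. Here $\pa_tV$ is the right time derivative with the path
stopped, and the other two derivatives are defined by \eqref{FIto}.
\end{definition}

This is \cite[Definition 4.3]{SZ}, which we read with two conventions. First, as in
\cite{SZ}, \eqref{FIto} is applied on $[t,T]$ to $\Pb^{t,\mu,\alpha}$ whatever the law
of the past. Second, we take $\sigma$ or $\pa_\omega\pa_\mu V$ to be bounded. No such
condition is stated in \cite{SZ}, but without one the term
$\sigma\sigma^\top:\pa_\omega\pa_\mu V$ need not be integrable for a law with only two
moments.

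\subsection{The path-dependent master equation}

Let $p$ and $q$ be adapted and uniformly continuous on $\Theta_T\times\Omega$, with
$\sigma$ or $q$ bounded. Uniform continuity implies linear growth, so
\[
\ell(t,\mu,\omega,a):=b(t,\omega,a)\cdot p(t,\mu,\omega)
+\tfrac12\sigma\sigma^\top(t,\omega,a):q(t,\mu,\omega)+f(t,\omega,a)
\]
grows at most quadratically in $\omega$, uniformly in $a$. Let $\mu^{\bar t,\omega}$ be
a regular conditional distribution of $\mu$ given $\cF_{\bar t}$. Call an
$\cF_{\bar t}$-measurable map $\beta:\Omega\to A$ an \emph{action at time $t$}, and set
\[
H(t,\mu,p,q):=\sup_{\beta\text{ action at }t}\E^\mu[\ell(t,\mu,X,\beta)],\qquad
\bar h(t,\mu,\omega,a):=\E^{\mu^{\bar t,\omega}}[\ell(t,\mu,X,a)].
\]

\begin{theorem}
Let Assumption \ref{A2} hold.

(i) $H(t,\mu,p,q)=\E^\mu\big[\sup_{a\in A}\bar h(t,\mu,X,a)\big]$.

(ii) A function $V\in C^{1,2}(\Theta_T)$ is the value function if and only if
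\[
\pa_tV(t,\mu)+H(t,\mu,\pa_\mu V,\pa_\omega\pa_\mu V)=0\quad(t<T),\qquad
V(T,\mu)=\E^\mu[g(X)].
\]
\end{theorem}

\begin{proof}
(i) Conditioning gives $\E^\mu[\ell(t,\mu,X,\beta)]=\E^\mu[\bar h(t,\mu,X,\beta)]$ for
every action $\beta$, which proves ``$\le$''. For $\mu$-a.e.\ $\omega$, the function
$\bar h$ is bounded and continuous in $a$, so its supremum may be taken over a dense
sequence $(a_j)$ in $A$. The first $a_j$ which comes within $\eps$ of this supremum is
an $\cF_{\bar t}$-measurable function of $\omega$. This proves ``$\ge$''.

(ii) Assume the terminal condition, and take $p=\pa_\mu V$, $q=\pa_\omega\pa_\mu V$.
For $\cF_t$-measurable $\beta:\Omega\to A$ put
\[
R(t,\mu,\beta):=\pa_tV(t,\mu)+\E^\mu[\ell(t,\mu,X,\beta)],
\]
and let $r(t,\mu)$ be its supremum over actions at time $t$. Formula \eqref{FIto} gives
\eqref{gap} with $\Pb^{t,\mu,\alpha}$ in place of $\mu^\alpha_s$. The stochastic
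integral has mean zero by the Burkholder-Davis-Gundy inequality, since $p$ and $\sigma$
grow linearly.

The analogue of \eqref{cont} is as follows. For each $\mu$ there is a nondecreasing
$\rho$ with $\rho(0+)=0$ such that
\begin{equation}\label{cont2}
|R(s,\Pb,\beta)-R(t,\mu,\beta)|\le\rho(s-t)
\end{equation}
whenever $t\le s$, $\beta$ is $\cF_t$-measurable, and $\Pb$ is either $\mu$ or some
$\Pb^{t,\mu,\alpha}$. To see this, let $S:=\sup_{t\le v\le s}|X_v-X_t|$. Then
$\E^\Pb[S^2]\to0$ as $s-t\to0$, uniformly in $t$ and $\alpha$. This follows from
dominated convergence for $\mu$, and from the usual SDE estimate for
$\Pb^{t,\mu,\alpha}$. Since $\Pb=\mu$ on $\cF_t$, both expectations in \eqref{cont2} can
be computed under $\Pb$. By adaptedness and uniform continuity, the difference of the
terms $\pa_tV$ tends to $0$, and the difference of the integrands tends to $0$ in
probability. The latter is bounded by $C(1+\|X_{\cdot\wedge t}\|^2+S^2)$, which is
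uniformly integrable along any sequence with $s-t\to0$. This proves \eqref{cont2}.

An action at time $t$ is also an action at all later times. Hence Steps 1 and 2 in the
proof of Theorem \ref{verification} apply with actions in place of constants. Step 3
applies at $t=0$, because $\bar s=0$ for $s\le\ch$.

For $t>0$, the control $\alpha_s$ with $s>t$ may use information that is unavailable at
time $t$, so we run Step 3 to the left of $t$ instead. Start from $(t-\delta,\mu)$ with
$\delta<\min(t,\ch)$, and write $\Pb^\alpha:=\Pb^{t-\delta,\mu,\alpha}$. For
$s\in[t-\delta,t]$ we have $\bar s\le\bar t\le t-\delta$, so $\alpha_s$ is an action at
time $t$ and is $\cF_{t-\delta}$-measurable. Two applications of \eqref{cont2} give
\[
R(s,\Pb^\alpha,\alpha_s)\le R(t-\delta,\mu,\alpha_s)+\rho(\delta)
\le R(t,\mu,\alpha_s)+2\rho(\delta)\le r(t,\mu)+2\rho(\delta).
\]
If $V$ is the value function, then $r\le0$ by Step 2, and therefore
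\[
0=\sup_\alpha\int_{t-\delta}^TR(s,\Pb^\alpha,\alpha_s)\,ds
\le\sup_\alpha\int_{t-\delta}^tR(s,\Pb^\alpha,\alpha_s)\,ds
\le\delta\big(r(t,\mu)+2\rho(\delta)\big).
\]
Dividing by $\delta$ and letting $\delta\to0$ gives $r(t,\mu)\ge0$.
\end{proof}

\end{document}
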